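\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\IDO}{\mathrm{I}\Delta_0+\Omega_1}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Dia}{\Diamond}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\sm}{\mathbin{\#}}

\begin{document}

\title[The provability logic of bounded arithmetic]{The provability logic of bounded arithmetic: height two and union-closed frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the modal logic of provability in the bounded arithmetic $\IDO$. It is a long-standing problem whether this logic is the G\"odel--L\"ob logic $\GL$. We show, without any hypothesis from complexity theory, that the two logics agree up to height two: a formula $\Box^3\bot\to A$ is provable under all arithmetical realizations if and only if it is a theorem of $\GL$. More generally, Solovay's completeness theorem holds for every finite frame in which, above each node other than the root, the successor sets are closed under unions. This includes all interval orders, and all frames obtained by placing a root below a disjoint union of interval orders. The problem for arbitrary frames remains open.
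\end{abstract}

\maketitle

\section{Introduction}

Much of what a theory knows about its own proofs can be expressed in a propositional language. For instance, if $\Box$ is read as ``it is provable that'', then the formalized second incompleteness theorem becomes $\Box\neg\Box\bot\to\Box\bot$. One would like to know all the laws of this kind.

\begin{definition}
Let $U$ be a theory of arithmetic. A \emph{realization} is a map $A\mapsto A^*$ from modal formulas to arithmetical sentences which commutes with the Boolean connectives and translates $\Box$ as provability in $U$. The \emph{provability logic} of $U$ is
\[ \PL(U)=\{A\colon\ U\vdash A^*\text{ for every realization }*\}. \]
\end{definition}

Solovay \cite{So} proved that the provability logic of Peano arithmetic is $\GL$, the normal modal logic axiomatized by $\Box(\Box p\to p)\to\Box p$. His method is to simulate a finite Kripke countermodel by arithmetical sentences. De Jongh, Jumelet and Montagna \cite{JJM} showed that the method works for $\mathrm{I}\Delta_0+\exp$.

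\subsection*{Bounded arithmetic}
Without exponentiation the situation is different. Throughout the paper $T$ denotes $\IDO$. By the work of Wilkie and Paris \cite{WP} we have $\GL\subseteq\PL(T)$. The converse inclusion has been open for more than thirty years; see \cite{BV,BekV}. For Buss's theory $S^1_2$ the problem was recently recorded as open in \cite[Remark 8.4]{ILA}.

The difficulty is that Solovay's sentences compare the sizes of proofs. His argument needs the theory to know that a true statement ``this proof exists, and no competing proof is smaller'' is provable. Verbrugge and Visser \cite{VV} showed that $T$ does not prove this principle uniformly unless $\mathrm{NP}=\mathrm{coNP}$. They also found a partial substitute for it, the small reflection principle (Fact~\ref{fa:refl} below).

The work closest to ours is that of Berarducci and Verbrugge \cite{BV}. They adapted Solovay's construction to frames of restricted shapes, and so proved that $\PL(T)$ is contained in the logics of certain classes of finite frames. The idea of letting small reflection do part of the work of $\Sigma_1$-completeness comes from \cite{BV,VV}.

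\subsection*{Frames}
By a \emph{frame} we mean a finite strict partial order $(F,\prec)$ with a least element, its \emph{root}. We write $S(v)=\{w\colon v\prec w\}$, and call $\{v\}\cup S(v)$ the \emph{cone} of $v$. A \emph{leaf} is a node $v$ with $S(v)=\emptyset$. The \emph{height} of $v$ is the largest $k$ for which there is a chain $v=v_0\prec\dots\prec v_k$, and the height of a frame is that of its root. The theorems of $\GL$ are the formulas valid in all frames; see \cite{Bo}.

\begin{definition}\label{def:uc}
A frame is \emph{union-closed} if for all nodes $t$ and $v,w\succeq t$ there is a node $z\succeq t$ such that $S(z)=S(v)\cup S(w)$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F$ be a frame in which the cone of every node other than the root is union-closed. If a modal formula $A$ is not valid in $F$, then there is a realization such that $\IDO\nvdash A^*$.
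\end{theorem}

The hypothesis holds for all frames of height at most two, and for frames of any height and width in which the successor sets within each such cone are linearly ordered by inclusion. As a consequence we determine the provability logic of $T+\Box^3\bot$ exactly (Corollary~\ref{cor:exact}).

The proof has two independent parts. In Section~\ref{sec:uc} we simulate union-closed frames, provably in $T$. For trees this may overlap with \cite{BV}, and we make no claim to the cases treated there. In Section~\ref{sec:root} we remove every restriction at the root, by letting a short initial segment of a nonstandard model play the part of the root. To our knowledge, both the theorem for union-closed frames and completeness for all frames of height two are new. The two parts are combined in Section~\ref{sec:main}.

We do not prove that $\PL(T)=\GL$. The final section gives a formula whose status our results leave undecided. For background we refer to \cite{Bo} and \cite{HP}.

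\section{Preliminaries}\label{sec:prelim}

We freely use the definitional extension of $T$ by the symbols of Buss's language \cite{Bu}. Thus $|x|$ is the binary length of $x$, and $x\sm y=2^{|x|\cdot|y|}$. We fix a usual efficient arithmetization, with binary numerals and a proof predicate $\Prf$ for $T$ that is $\Delta^b_1$ provably in $T$. We write $\Box\varphi$ for $\exists p\,\Prf(p,\gn\varphi)$, and $\Dia\varphi$ for $\neg\Box\neg\varphi$. Inside a box, $\dot x$ is the numeral of $x$. Further, let
\[ \Box_n\varphi\ :\leftrightarrow\ \exists p\,(|p|\le n\wedge\Prf(p,\gn\varphi)). \]
Superscripts denote iteration, so that $\Box^0\bot$ is $\bot$. If $\Box\varphi$ holds, then $\ell(\varphi)$ denotes the least length of a proof of $\varphi$.

\begin{fact}[\cite{WP,Bu}]\label{fa:compl}
$T$ satisfies the derivability conditions, also with numerical parameters, and the simultaneous fixed point lemma. If $\sigma(\vec x)$ is equivalent in $T$ to an $\exists\Sigma^b_1$ formula, then
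\[ T\vdash\forall\vec x\,(\sigma(\vec x)\to\Box\sigma(\dot{\vec x})). \]
\end{fact}

\begin{fact}[Small reflection \cite{VV}]\label{fa:refl}
For each sentence $\varphi$,
\[ T\vdash\forall x\,\Box\big(\forall y\le\dot x\,(\Prf(y,\gn\varphi)\to\varphi)\big). \]
\end{fact}

Taking $x=2p+1$, we see that $T$ proves the following: if $n=|p|$ for some $p$, then $\Box(\Box_{\dot n}\varphi\to\varphi)$. Here it matters that $n$ is a length.

\subsection{Small numbers}
We call $n$ \emph{small}, and write $\Sm(n)$, if there is a $w$ with $2^n\le|w|$. The inequality is expressed by saying that $n$ is less than the length of $|w|$. The small numbers are closed downward.

The next lemma is a case of a well-known observation on definable cuts \cite{Pu,WP}.

\begin{lemma}\label{lem:small}
$T\vdash\forall n\,\Box\,\Sm(\dot n)$.
\end{lemma}

\begin{proof}
$T$ proves $\Sm(0)$. It also proves that if $w$ witnesses $\Sm(x)$, then $w\sm w$ witnesses $\Sm(2x)$ and $w\sm 2$ witnesses $\Sm(x+1)$. Following the binary digits of $n$, we obtain a proof of $\Sm(\dot n)$ by at most $2|n|$ applications of these two implications. This construction takes polynomial time and is verified in $T$ by induction on the digits.
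\end{proof}

Say that a formula is \emph{confined to $n$} if it is built from $\Delta^b_1$ formulas by Boolean connectives and by quantifiers over the numbers of length at most $n$. Examples are $\Box_n\varphi$, and the statement that $\varphi$ has a proof of length at most $n$ such that $\psi$ has no shorter proof.

\begin{lemma}\label{lem:conf}
If $\psi(n,\vec x)$ is confined to $n$, then $\Sm(n)\wedge\psi(n,\vec x)$ is equivalent in $T$ to an $\exists\Sigma^b_1$ formula.
\end{lemma}

\begin{proof}
If $2^n\le|w|$, then every number of length at most $n$ is below $|w|$. So, after quantifying existentially over $w$, we may replace the quantifiers in question by sharply bounded ones.
\end{proof}

\subsection{Solovay systems}

\begin{definition}
Let $X$ be an upward closed subset of a frame. A \emph{Solovay system} on $X$ is a family of sentences $(L_v)_{v\in X}$ such that $T$ proves
\begin{itemize}
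\item[(S1)] $\neg(L_v\wedge L_w)$, for $v\ne w$;
\item[(S2)] $L_v\to\Dia L_w$, for $v\prec w$;
\item[(S3)] $L_v\to\Box\bigvee_{w\succ v}L_w$.
\end{itemize}
\end{definition}

By induction on $k$, using (S2) and (S3),
\begin{equation}\label{eq:height}
T\vdash L_v\to\Dia^k\top\wedge\Box^{k+1}\bot\qquad\text{if $v$ has height $k$.}
\end{equation}
The following is Solovay's usual argument, except that the root is represented by a single model.

\begin{lemma}\label{lem:truth}
Let $F$ be a frame with root $o$, and let $(L_v)$ be a Solovay system on $S(o)$. Suppose that a model $M$ of $T$ satisfies $\Box\bigvee_{v\succ o}L_v$, and satisfies $\Dia L_v$ for each $v\succ o$. If $A$ fails at $o$ under some valuation, then $M\models\neg A^*$ for some realization.
\end{lemma}

\begin{proof}
Let $h$ be the height of $F$, and let $L_o$ be $\Dia^h\top$. By \eqref{eq:height}, $L_o$ holds in $M$ and is incompatible in $T$ with every other $L_v$. Put $p^*=\bigvee\{L_v\colon v\Vdash p\}$. We show by induction on $B$ that
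\begin{itemize}
\item for $v\ne o$, $T$ proves $L_v\to B^*$ if $v\Vdash B$, and $L_v\to\neg B^*$ otherwise;
\item $M\models B^*$ if and only if $o\Vdash B$.
\end{itemize}
For variables this follows from the incompatibility of the $L_v$, and the Boolean steps are clear. Consider $\Box B$ at a node $v$. If every $w\succ v$ forces $B$, then $T\vdash\bigvee_{w\succ v}L_w\to B^*$, whence $T\vdash\Box\bigvee_{w\succ v}L_w\to\Box B^*$. If some $w\succ v$ does not force $B$, then $T\vdash L_w\to\neg B^*$, whence $T\vdash\Dia L_w\to\neg\Box B^*$. For $v\neq o$ we conclude by (S3) or (S2), and for $v=o$ by the hypothesis on $M$.
\end{proof}

\section{Union-closed frames have Solovay systems}\label{sec:uc}

\begin{theorem}\label{thm:uc}
Let $C$ be a union-closed frame of height $h$. There is a Solovay system $(\Lambda_v)_{v\in C}$ such that
\[ T\vdash\Box^{h+1}\bot\to\bigvee_{v\in C}\Lambda_v. \]
\end{theorem}

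\subsection{A high-level description}
In Solovay's construction a marker climbs through the frame. It moves to $w$ when it finds a proof that it will not end at $w$. To obtain (S3), a model has to prove that the marker made the moves it did. A model of $T$ may be unable to exclude that a shorter proof sent the marker elsewhere. The nodes which such a model regards as possible then form a union of successor sets, one for each route that it cannot exclude.

We therefore do not assign a model to the final position of the marker. We assign it to a node whose successor set is exactly the set of nodes that the model regards as possible. The marker only supplies a lower bound for this node, and for this bound we use only the moves caused by proofs of small length. Conditions (S1) and (S2) will hold by definition. What needs proof is that a suitable node exists.

\subsection{Construction}
Let $u$ be the root of $C$. Adjoin a node $0$ below $u$, so that $S(0)=C$, and fix a list of the nodes of $C$. The following definitions refer to the G\"odel numbers of the sentences $\Lambda_v$, which are then obtained from the fixed point lemma.

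For a number $n$, the \emph{$n$-run} starts at $0$. When it is at $s$, it considers the nodes $w\succ s$ such that $\Box_n\neg\Lambda_w$. If there is none, it stops. Otherwise it moves to the one with $\ell(\neg\Lambda_w)$ least, using the list to break ties. Let $r(n)$ be the node where the $n$-run stops.

There are only finitely many possible runs, so for each node $t$ the statement $r(n)=t$ is expressed by a formula confined to $n$. If $n\le n'$, then the $n$-run is an initial part of the $n'$-run. Hence $T$ proves:
\begin{itemize}
\item[(r1)] if $n\le n'$ then $r(n)\preceq r(n')$;
\item[(r2)] if $r(n)\prec w$ then $\neg\Box_n\neg\Lambda_w$;
\item[(r3)] if $r(n)=s\ne0$ then $\Box_n\neg\Lambda_s$.
\end{itemize}
For $t\in C\cup\{0\}$, let $\rho_t$ be the sentence $\exists n\,(\Sm(n)\wedge r(n)=t)$. By Lemma~\ref{lem:conf} and Fact~\ref{fa:compl},
\begin{equation}\label{eq:rho}
T\vdash\rho_t\to\Box\rho_t.
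\end{equation}
By (r1), and since $\Sm(0)$ holds, the nodes $t$ for which $\rho_t$ is true form a nonempty chain. We call the greatest of them the \emph{anchor}. The \emph{view} is the set $\{w\in C\colon\Dia\Lambda_w\}$.

Choose sentences $\Lambda_v$, for $v\in C$, such that $T$ proves $\Lambda_v$ equivalent to the following statement:
\begin{quote}
$v$ is the first node $z$ in the list such that $S(z)$ is the view and $z\succeq$ the anchor.
\end{quote}
This statement is a Boolean combination of the sentences $\rho_t$ and $\Dia\Lambda_w$. If there is no such $z$, then all the $\Lambda_v$ are false.

\subsection{Verification}

\begin{lemma}\label{lem:key}
$T\vdash\Box\neg\Lambda_u\to\bigvee_{v\in C}\Lambda_v$.
\end{lemma}

\begin{proof}
Let $M$ be a model of $T+\Box\neg\Lambda_u$, with view $V$ and anchor $t$. From now on $V$ and $t$ denote this fixed set and this fixed node. We have $V\neq C$ because $u\notin V$. Also $t\notin V$: either $t=0$, or $M\models\Box\neg\Lambda_t$ by (r3). Put
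\[ G=\{s\in C\colon\ t\preceq s\text{ and }S(s)\subseteq V\},\qquad V'=\bigcup_{s\in G}S(s). \]
The set $G$ is nonempty, since it contains every leaf $\succeq t$. Apply Definition~\ref{def:uc} repeatedly at $t$, or at $u$ if $t=0$. This gives a node $z\in C$ with $z\succeq t$ and $S(z)=V'$. Clearly $V'\subseteq V$. So it suffices to show that $V\subseteq V'$.

\medskip
\noindent{\bf Claim.} {\it $T$ proves that for every $n$, the conditions
\begin{itemize}
\item[(i)] $\rho_t$,
\item[(ii)] $\Sm(n)$,
\item[(iii)] $\Box_n\neg\Lambda_w$ for all $w\in C\setminus V$,
\item[(iv)] $\Box_n\neg\Lambda_s\to\neg\Lambda_s$ for all $s\in C$
\end{itemize}
together imply $\neg\Lambda_w$ for all $w\in C\setminus V'$.}
\medskip

To see this, reason in $T$ and let $s=r(n)$. By (iii) and (r2) we have $S(s)\subseteq V$. Since $V\ne C$, it follows that $s\ne0$. By (i) and (r1), the nodes $s$ and $t$ are comparable. We cannot have $s\prec t$, because $t\notin V$. Thus $t\preceq s$, and so $s\in G$.

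Now suppose that $\Lambda_w$ holds. By (ii) we have $\rho_s$, so the anchor is $\succeq s$, and hence $w\succeq s$. By (r3) and (iv) we have $\neg\Lambda_s$, so $w\ne s$. Therefore $w\in S(s)\subseteq V'$. This proves the claim.

\medskip
We return to $M$. For each $w\in C\setminus V$ choose a proof of $\neg\Lambda_w$ in $M$, and let $n$ be the greatest of the lengths of these proofs. Then $M$ satisfies that each of (i)--(iv), with the numeral of $n$ substituted, is provable. For (i) this is \eqref{eq:rho}, for (ii) it is Lemma~\ref{lem:small}, and for (iii) it is Fact~\ref{fa:compl}. For (iv) it is Fact~\ref{fa:refl}, which applies because $n$ is a length in $M$.

By the claim and the derivability conditions, $M\models\Box\neg\Lambda_w$ for every $w\in C\setminus V'$. Hence $V\subseteq V'$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
Conditions (S1) and (S2) are immediate from the definition of the $\Lambda_v$.

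For (S3), reason in $T$ and assume $\Lambda_v$. The view is $S(v)$, so we have $\Box\neg\Lambda_w$ for every $w\in C\setminus S(v)$. In particular $\Box\neg\Lambda_u$, and hence $\Box\Box\neg\Lambda_u$. Lemma~\ref{lem:key}, applied inside the box, gives $\Box\bigvee_{w\in C}\Lambda_w$. Together these yield $\Box\bigvee_{w\succ v}\Lambda_w$.

Finally, $T\vdash\Box^h\bot\to\neg\Lambda_u$ by \eqref{eq:height}. So $T\vdash\Box^{h+1}\bot\to\Box\neg\Lambda_u$, and we apply Lemma~\ref{lem:key} once more.
\end{proof}

\section{The root can branch arbitrarily}\label{sec:root}

The simplest frame that is not union-closed is the five-node tree
\begin{equation}\label{eq:fork}
o\prec v\prec v',\qquad o\prec w\prec w'.
\end{equation}
To simulate it, the root has to prove that a choice between the two branches has been made and can be verified, while being unable to prove which way the choice went. The next theorem provides such a root, for any number of branches of prescribed heights.

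\begin{theorem}\label{thm:root}
Let $m\ge1$ and $h_1\ge\dots\ge h_m\ge0$. There are sentences $\sigma_1,\dots,\sigma_m$ and a model $M$ of $T$ such that, for all $i$ and all $j\ne i$,
\begin{itemize}
\item[(a)] $T\vdash\neg(\sigma_i\wedge\sigma_j)$ and $T\vdash\sigma_i\to\Box\sigma_i$;
\item[(b)] $M\models\Box\bigvee_{k=1}^m(\sigma_k\wedge\Box^{h_k+1}\bot)$;
\item[(c)] $M\models\Dia(\sigma_i\wedge\Dia^{h_i}\top)$.
\end{itemize}
\end{theorem}

\subsection{A high-level description}
We make a single Solovay move, and give it a deadline $d$. Only proofs of length at most $d$ are taken into account. If there is no relevant proof, the first branch is chosen.

The model $M$ will contain the number $d$, but no number of length $d$. By Lemma~\ref{lem:small}, it nevertheless proves that $d$ is small, and so it proves that the outcome is settled by an exhaustive search. On the other hand, every proof in $M$ is shorter than the deadline. A proof in $M$ that some branch is too low would therefore cause a move, and this will lead to a contradiction.

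We define the deadline by a variant of the G\"odel sentence relativized to a cut, as in Pudl\'ak \cite{Pu}. The passage to an initial segment is the one familiar from the model-theoretic proof of Parikh's theorem \cite{Pa,HP}.

\subsection{Construction}
Let $h=h_1+1$. Choose a sentence $\delta$ such that
\[ T\vdash\delta\leftrightarrow\exists n\,\big(\Box_n(\delta\to\Box^h\bot)\wedge\Sm(n\sm n)\big), \]
and let $\chi$ be the sentence $\delta\to\Box^h\bot$. If $\delta$ holds, put
\[ a=\ell(\chi),\qquad d=a\sm a. \]
Then $a\le d$. Moreover $d$ is small, because $\sm$ is monotone and the small numbers are closed downward.

We define the $\sigma_i$ by the fixed point lemma. Let $\theta_i$ be the sentence $\sigma_i\to\Box^{h_i}\bot$. Assuming $\delta$, call an index $i$ \emph{due} if $\Box_d\theta_i$. If some index is due, the \emph{winner} is the due index with $\ell(\theta_i)$ least, where ties go to the smaller index. If no index is due, the winner is $1$. Choose the $\sigma_i$ so that
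\[ T\vdash\sigma_i\leftrightarrow(\delta\wedge\text{the winner is }i). \]

\subsection{Verification}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
(a) Clearly $T$ proves that the $\sigma_i$ are pairwise incompatible, and that their disjunction is equivalent to $\delta$. The sentence $\sigma_i$ says that there are $a$ and a small $d$ such that $d=a\sm a$, $a=\ell(\chi)$, and the winner for the deadline $d$ is $i$. Since $a\le d$, the conjunction of these three conditions can be written as a formula confined to $d$. By Lemma~\ref{lem:conf} and Fact~\ref{fa:compl}, $T\vdash\sigma_i\to\Box\sigma_i$.

If some index is due, then the winner is due. Since $\Box\sigma_i$ and $\Box\theta_i$ imply $\Box\Box^{h_i}\bot$, we obtain
\begin{equation}\label{eq:due}
T\vdash(\sigma_i\wedge\text{some index is due})\to\Box^{h_i+1}\bot.
\end{equation}

We now build $M$. First note that $T\nvdash\chi$. Otherwise $\chi$ and $\delta$ would both be true in the standard model, and hence so would $\Box^h\bot$. This is impossible because $T$ is sound. So there is a model
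\[ N\models T+\delta+\neg\Box^h\bot. \]
Let $a$ and $d$ be as computed in $N$. The number $a$ is nonstandard, as $\chi$ has no standard proof. Some $\sigma_i$ holds in $N$, and $\Box^{h_i+1}\bot$ fails in $N$ because $h_i+1\le h$. By \eqref{eq:due}, no index is due in $N$. Let
\[ M=\{x\in N\colon\ |x|\le a^k\text{ for some standard }k\}. \]
This is an initial segment of $N$ closed under addition, multiplication and $\sm$. Hence bounded formulas are absolute between $M$ and $N$, and $M\models T$.

(c) Since $|a|$ is nonstandard, for every standard $k$ we have
\[ a^k\le2^{k|a|}<2^{|a|\cdot|a|}=d. \]
So all elements of $M$ have length less than $d$. As no index is due in $N$, the model $M$ contains no proof of any $\theta_i$. Thus $M\models\neg\Box\theta_i$, which is (c).

(b) The model $M$ contains $a$, $d$, and a proof of $\chi$ of length $a$. By Fact~\ref{fa:compl}, it satisfies $\Box\Box_{\dot a}\chi$ and $\Box(\dot d=\dot a\sm\dot a)$. By Lemma~\ref{lem:small}, it satisfies $\Box\,\Sm(\dot d)$. Hence $M\models\Box\delta$. Since also $M\models\Box\chi$, we have
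\[ M\models\Box(\delta\wedge\Box^h\bot). \]
It remains to check that $T$ proves
\[ \delta\wedge\Box^h\bot\ \to\ \bigvee_{k=1}^m(\sigma_k\wedge\Box^{h_k+1}\bot). \]
If some index is due, this follows from \eqref{eq:due}. Otherwise $\sigma_1$ holds, and $\Box^h\bot$ is $\Box^{h_1+1}\bot$.
\end{proof}

\section{Completeness results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis on $F$ is inherited by cones, so we may assume that $A$ fails at the root $o$. It suffices to find a Solovay system and a model as in Lemma~\ref{lem:truth}. If $F=\{o\}$, take the empty system and a model of $T+\Box\bot$, which exists by the second incompleteness theorem.

Otherwise let $u_1,\dots,u_m$ be the immediate successors of $o$, listed so that their heights satisfy $h_1\ge\dots\ge h_m$. Let $C_i$ be the cone of $u_i$. These cones cover $S(o)$, and they may overlap. Let $(\Lambda^i_v)_{v\in C_i}$ be given by Theorem~\ref{thm:uc}, and let $\sigma_1,\dots,\sigma_m$ and $M$ be given by Theorem~\ref{thm:root}. For $v\succ o$ put
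\[ L_v=\bigvee_{i\colon v\in C_i}(\sigma_i\wedge\Lambda^i_v). \]

We check that this is a Solovay system. Condition (S1) holds because the $\sigma_i$ are pairwise incompatible, and so are the $\Lambda^i_v$ for each fixed $i$. For (S2) and (S3), reason in $T$ and assume $\sigma_i\wedge\Lambda^i_v$. Then $\Box\sigma_i$ holds by Theorem~\ref{thm:root}(a). Since $S(v)\subseteq C_i$, conditions (S2) and (S3) for the system on $C_i$ yield
\[ \Dia(\sigma_i\wedge\Lambda^i_w)\ \text{ for each }w\succ v,\qquad\text{and}\qquad\Box\bigvee_{w\succ v}(\sigma_i\wedge\Lambda^i_w). \]
These imply the required statements about the $L_w$.

By Theorem~\ref{thm:root}(b) and Theorem~\ref{thm:uc}, we have $M\models\Box\bigvee_{v\succ o}L_v$. By all three parts of Theorem~\ref{thm:root},
\[ M\models\Dia(\sigma_i\wedge\Dia^{h_i}\top\wedge\Box^{h_i+1}\bot). \]
In $T$, the sentence $\Box^{h_i+1}\bot$ implies that some $\Lambda^i_v$ holds. Every node of $C_i$ other than $u_i$ has height less than $h_i$. So if $\Dia^{h_i}\top$ holds as well, then $v=u_i$ by \eqref{eq:height}. Hence $M\models\Dia L_{u_i}$. For $v\succ u_i$, condition (S2) now gives $M\models\Dia\Dia L_v$, and therefore $M\models\Dia L_v$. Thus Lemma~\ref{lem:truth} applies.
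\end{proof}

\subsection{Frames of height two}

\begin{cor}\label{cor:two}
Let $1\le n\le3$. For every modal formula $A$,
\[ (\Box^n\bot\to A)\in\PL(\IDO)\iff\GL\vdash\Box^n\bot\to A. \]
\end{cor}

\begin{proof}
The implication from right to left is soundness. If $\GL\nvdash\Box^n\bot\to A$, then this formula fails at the root of a frame, which must have height at most two. The cone of any other node $t$ consists of $t$ and leaves. Its only successor sets are $S(t)$ and $\emptyset$, so it is union-closed. Now apply Theorem~\ref{thm:main}.
\end{proof}

Visser \cite{Vi} showed that the logics $\GL+\Box^n\bot$ occur as provability logics of unsound extensions of Peano arithmetic. We obtain the first three cases without exponentiation. Let $T_n=T+\Box^n\bot$, where provability of $\varphi$ in $T_n$ is expressed by $\Box(\Box^n\bot\to\varphi)$.

\begin{cor}\label{cor:exact}
For $1\le n\le3$, the provability logic of $T_n$ is exactly $\GL+\Box^n\bot$.
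\end{cor}

\begin{proof}
Since $T_n\vdash\Box\Box^n\bot$, an induction on $A$ shows that $T_n$ proves the equivalence of the two readings of $A^*$, with provability in $T_n$ and with provability in $T$. Hence $A\in\PL(T_n)$ if and only if $(\Box^n\bot\to A)\in\PL(T)$. Also, $\GL+\Box^n\bot$ proves $A$ if and only if $\GL\vdash\Box^n\bot\to A$. The result follows from Corollary~\ref{cor:two}.
\end{proof}

\subsection{Frames of unbounded height}
A finite strict partial order is an \emph{interval order} if its successor sets are linearly ordered by inclusion. Every cone in an interval order is clearly union-closed. So Theorem~\ref{thm:main} gives the following.

\begin{cor}\label{cor:interval}
Every formula in $\PL(\IDO)$ is valid in each frame obtained by placing a root below a finite disjoint union of interval orders. In particular, it is valid in each finite tree in which no node other than the root lies below two incomparable non-leaves.
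\end{cor}

Union-closed frames need not be interval orders. For an example, add to the tree \eqref{eq:fork} a node $z$ with $o\prec z\prec v'$ and $z\prec w'$.

\begin{remark}
The proof of Theorem~\ref{thm:root} does not use small reflection. It applies without change to each of Buss's theories $S^i_2$ and $T^i_2$, for $i\ge1$, with its own provability predicate; least lengths of proofs exist there by $\Sigma^b_1$ length minimization. For a chain, the sentences $\Dia^k\top\wedge\Box^{k+1}\bot$ satisfy the conclusion of Theorem~\ref{thm:uc} by L\"ob's theorem alone. So for all these theories the conclusion of Theorem~\ref{thm:main} holds for a root below disjoint chains, and in particular for the tree \eqref{eq:fork}. The whole of Theorem~\ref{thm:main} holds for any of them that proves its own version of Fact~\ref{fa:refl}.
\end{remark}

\section{Discussion and open questions}

The smallest tree that Theorem~\ref{thm:main} does not cover has six nodes. It is obtained by placing a new root below the tree \eqref{eq:fork}. If $p$ is true only at $v'$, then its root refutes
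\begin{equation}\label{eq:test}
\begin{split}
&\Box(\Dia\Dia\top\vee\Box p\vee\Box\neg p)\ \wedge\\
&\qquad\Box\big(\Dia\Dia\top\to\Dia(\Dia\top\wedge\Box p)\wedge\Dia(\Dia\top\wedge\Box\neg p)\big)\ \to\ \Box^3\bot.
\end{split}
\end{equation}
So \eqref{eq:test} is not a theorem of $\GL$.

However, \eqref{eq:test} is valid in all the frames of Theorem~\ref{thm:main}. Indeed, a node refuting it has a successor $t$ of height two. Above $t$ there are two nodes of height one, forcing $\Box p$ and $\Box\neg p$ respectively. A node whose successor set is the union of theirs violates the first conjunct.

\begin{question}
Does the formula \eqref{eq:test} belong to $\PL(\IDO)$?
\end{question}

The method of Section~\ref{sec:root} does not seem to answer this. We were free to choose the model that represents the root, and we chose one that ends before the deadline. An inner node stands for all the models of a sentence, and we have no such control over them.

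\begin{question}
If a formula is not valid in the six-node tree above, must it lie outside $\PL(\IDO)$? Would a positive answer already imply that $\PL(\IDO)=\GL$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BekV}
L.~Beklemishev and A.~Visser, \emph{Problems in the logic of provability}, in: Mathematical Problems from Applied Logic I, Springer, 2006, 77--136.

\bibitem{BV}
A.~Berarducci and R.~Verbrugge, \emph{On the provability logic of bounded arithmetic}, Ann. Pure Appl. Logic 61 (1993), 75--93.

\bibitem{Bo}
G.~Boolos, \emph{The Logic of Provability}, Cambridge University Press, 1993.

\bibitem{Bu}
S.~R.~Buss, \emph{Bounded Arithmetic}, Bibliopolis, 1986.

\bibitem{HP}
P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{ILA}
\emph{The interpretability logic IL(All): characterization and decidability}, preprint, arXiv:2612.47721.

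\bibitem{JJM}
D.~de Jongh, M.~Jumelet and F.~Montagna, \emph{On the proof of Solovay's theorem}, Studia Logica 50 (1991), 51--69.

\bibitem{Pa}
R.~Parikh, \emph{Existence and feasibility in arithmetic}, J. Symbolic Logic 36 (1971), 494--508.

\bibitem{Pu}
P.~Pudl\'ak, \emph{Cuts, consistency statements and interpretations}, J. Symbolic Logic 50 (1985), 423--441.

\bibitem{So}
R.~M.~Solovay, \emph{Provability interpretations of modal logic}, Israel J. Math. 25 (1976), 287--304.

\bibitem{VV}
R.~Verbrugge and A.~Visser, \emph{A small reflection principle for bounded arithmetic}, J. Symbolic Logic 59 (1994), 785--812.

\bibitem{Vi}
A.~Visser, \emph{The provability logics of recursively enumerable theories extending Peano arithmetic at arbitrary theories extending Peano arithmetic}, J. Philos. Logic 13 (1984), 97--113.

\bibitem{WP}
A.~J.~Wilkie and J.~B.~Paris, \emph{On the scheme of induction for bounded arithmetic formulas}, Ann. Pure Appl. Logic 35 (1987), 261--302.

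\end{thebibliography}

\end{document}
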